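\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amscd,enumerate}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\para}{\medskip\par\noindent\refstepcounter{Theorem}\textbf{\theTheorem.}\ \ }
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fus}{\mathrm{Fus}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\pc}{^{\wedge}_p}
\newcommand{\cA}{\mathcal{A}}
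\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title[The Martino--Priddy Conjecture for Profinite Groups]{Classifying Spaces of Pro-fusion Systems and the Martino--Priddy Conjecture for Profinite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every pro-saturated fusion system has a classifying pro-space, unique up to equivalence, and we deduce the Martino--Priddy conjecture for profinite groups. On the way we prove that every surjective morphism of saturated fusion systems on finite $p$-groups is induced by a map of classifying spaces.
\end{abstract}
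\maketitle

\section{Introduction}

The $p$-fusion of a finite group $G$ carries the same information as the $p$-completed classifying space $BG\pc$. This is the Martino--Priddy conjecture~\cite{MP}, proved by Oliver~\cite{O1,O2}. More generally, a saturated fusion system on a finite $p$-group has exactly one classifying space, by a theorem of Chermak~\cite{Ch1} (see also~\cite{GL,O3}). Levi and Libman~\cite{LL} extended this to the fusion systems that model compact Lie groups. Our subject is the corresponding problem for profinite groups.

The algebraic framework is due to Stancu and Symonds~\cite{SS}. Their idea is to present local structure as an inverse limit of finite saturated fusion systems, called a pro-saturated fusion system, and to make infinitely many choices at once by means of inverse limits of finite sets. Pro-fusion systems have since been studied cohomologically~\cite{DGMP} and attached to blocks~\cite{EFM}, but as far as we know they have not been given classifying spaces. We have not seen that problem posed in print in this form. The obstacle to it is, however, a question raised by Ragnarsson~\cite{Rag}: does a morphism of fusion systems induce a map of classifying spaces? Without such maps the classifying spaces of the finite quotients do not even form an inverse system.

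We answer Ragnarsson's question affirmatively for all surjective morphisms (Corollary~\ref{surj}); we make no claim for the others. More precisely, for any strongly closed subgroup $T$ of a saturated fusion system $\cF$ we construct a map from the classifying space of $\cF$ to that of $\cF/T$, and show that it has a universal property (Theorem~\ref{quotient}). When $T$ is normal in $\cF$, or supports a normal subsystem, a map can be obtained from the quotient constructions of Oliver and Ventura~\cite{OV} and of Chermak and Henke~\cite{Ch2,CH}. Related quotients of perfect localities occur in the work of Puig~\cite{Pbook}. For arbitrary $T$, maps with kernel $T$ into certain auxiliary spaces are constructed in~\cite{CCG}, and Ragnarsson solved the stable version of his question. The map to the classifying space of $\cF/T$ for arbitrary $T$, and its universal property, appear to be new.

The universal property reduces all questions of homotopy coherence to questions about finite sets, where the method of~\cite{SS} applies. Our main results are that every pro-saturated fusion system has a classifying pro-space (Theorem~\ref{exist}), that this is unique (Theorem~\ref{unique}), and that it determines the fusion system (Theorem~\ref{classify}). They hold at every prime and need no countability or finite generation hypothesis. It follows that two profinite groups have isomorphic $p$-fusion if and only if their $p$-completed classifying pro-spaces are equivalent (Theorem~\ref{MPprof}). We end with examples showing that pro-spaces cannot be replaced by the coarser $p$-profinite homotopy types in this statement.

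\section{Terminology and known results}

\para\label{spaces}
The prime $p$ is fixed throughout. We work in the $\infty$-category $\cS$ of spaces~\cite{HTT}, so diagrams are homotopy coherent, and limits, colimits and fibres of spaces are the homotopy invariant ones. We write $X\pc$ for the Bousfield--Kan completion~\cite{BK}. A mod~$p$ homology equivalence induces an equivalence of completions, and also an equivalence on $\Map(-,Y)$ whenever $Y$ is $p$-complete.

A map of spaces is an \emph{embedding} if it is an equivalence onto a union of components, that is, if each fibre is empty or contractible. Limits and filtered colimits of embeddings are embeddings.

A \emph{pro-space} is a functor $I^{\op}\to\cS$, where $I$ is a directed set, and
\[
\Map\bigl((X_i),(Y_j)\bigr)=\lim_j\colim_i\Map(X_i,Y_j).
\]
Cofinal reindexing does not change a pro-space up to equivalence. A pro-space has an underlying pro-object in the homotopy category, its \emph{pro-homotopy type}. Morphisms of these are given by $[X,Y]=\lim_j\colim_i[X_i,Y_j]$. For a profinite group $G$ we put
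\[
BG=\bigl(B(G/N)\bigr)_N,\qquad BG\pc=\bigl(B(G/N)\pc\bigr)_N,
\]
where $N$ runs through the open normal subgroups.

\para
For fusion systems we follow~\cite{AKO}. A morphism from a fusion system $\cE$ on $R$ to a fusion system $\cE'$ on $R'$ is a homomorphism $\alpha:R\to R'$ such that each $\varphi\in\Hom_\cE(P,R)$ satisfies $\alpha\varphi=\varphi'\alpha|_P$ for some $\varphi'\in\Hom_{\cE'}(\alpha(P),R')$. Its kernel is strongly closed. Let $\Fus$ be the category of saturated fusion systems on finite $p$-groups.

If $T$ is strongly closed in $\cE$, then $\cE/T$ is the fusion system on $R/T$ whose morphisms are those induced by $\cE$-morphisms between subgroups containing $T$. For $\cE$ in $\Fus$, a theorem of Puig says that $\cE/T$ is saturated and that $R\to R/T$ is a morphism $\cE\to\cE/T$ (see \cite[Corollary~2.6]{SS}). Hence morphisms out of $\cE/T$ are the same as morphisms out of $\cE$ that are trivial on $T$. We call $\alpha$ \emph{surjective} if it induces an isomorphism $\cE/\Ker\alpha\cong\cE'$.

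\para
A \emph{pro-saturated fusion system} is the limit $\cF$ of an inverse system $(\cF_i,f_{i,j})$ in $\Fus$. If $\cF_i$ is a system on $S_i$, then $\cF$ is a category on the closed subgroups of $S=\varprojlim S_i$, and $\Hom_\cF(P,S)=\varprojlim\Hom_{\cF_i}(f_i(P),S_i)$, where $f_i:S\to S_i$ is the projection. Put $N_i=\Ker f_i$. Let $\cT$ be the poset of open strongly closed subgroups of $S$. It is closed under finite intersections, and the $N_i$ are cofinal in it.

\begin{Theorem}[Stancu and Symonds~\cite{SS}]\label{thmSS}
With this notation the following hold.
\begin{enumerate}[(a)]
\item For $T\in\cT$ the system $\cF/T$ is saturated and $S\to S/T$ is a morphism $\cF\to\cF/T$. Moreover $\cF\cong\varprojlim_{T\in\cT}\cF/T$.
\item For each $i$ there is $j\geq i$ such that $\cF_j$ and $\cF$ have the same image in $\cF_i$. This image is $\cF/N_i$.
\item Every element of $\Hom_\cF(S,S)$ is an automorphism.
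\item If $S$ is a Sylow pro-$p$ subgroup of a profinite group $G$, then its fusion system $\cF_S(G)$ is the limit of the systems $\cF_{SN/N}(G/N)$.
\end{enumerate}
\end{Theorem}

For (a) see Propositions~4.4 and~4.5, Paragraph~4.7 and Theorem~5.1 of~\cite{SS}. Part (b) is contained in Lemmas~3.2, 4.2 and~4.3, part (c) is Lemma~2.9, and part (d) is Example~2.8.

\para\label{linking}
For the rest of this section $\cF$ is a saturated fusion system on a finite $p$-group $S$. A subgroup is \emph{centric} if each of its $\cF$-conjugates contains its own centralizer in $S$. The \emph{orbit category} $\cO=\cO(\cF)$ has the centric subgroups as objects, and $\Mor_\cO(P,Q)=\Inn(Q)\backslash\Hom_\cF(P,Q)$. We write $\cZ_\cF$ for the contravariant functor $P\mapsto Z(P)$ on $\cO$.

A \emph{centric linking system} for $\cF$ is a category $\cL$ on the centric subgroups, with a functor $\pi:\cL\to\cF$ that is the identity on objects and with monomorphisms $\delta_P:P\to\Aut_\cL(P)$, such that:
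\begin{enumerate}[(A)]
\item $Z(P)$ acts freely on $\Mor_\cL(P,Q)$ by composition, and $\pi$ identifies the set of orbits with $\Hom_\cF(P,Q)$;
\item $\pi(\delta_P(g))$ is conjugation by $g$;
\item $f\delta_P(g)=\delta_Q(\pi(f)(g))f$ for $f\in\Mor_\cL(P,Q)$ and $g\in P$.
\end{enumerate}
Every morphism of $\cL$ is monic, and $Q$ acts freely on $\Mor_\cL(P,Q)$ with orbit set $\Mor_\cO(P,Q)$ \cite[Lemma~1.10]{BLO2}.

\begin{Definition}
A \emph{classifying space} for $\cF$ is a space $X$ together with a map $\theta:BS\to X$ that is equivalent, under $BS$, to the map $BS\to|\cL|\pc$ induced by $\delta_S$ for some centric linking system $\cL$.
\end{Definition}

If $S$ is a Sylow $p$-subgroup of a finite group $G$, then $BS\to BG\pc$ is a classifying space for $\cF_S(G)$ \cite[Proposition~1.1]{BLO1}.

\begin{Theorem}[\cite{Ch1,GL,O3}]\label{thmCh}
The system $\cF$ has a classifying space, and any two are equivalent under $BS$. If $p$ is odd then $\lim^1_\cO\cZ_\cF=0$.
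\end{Theorem}

\begin{Theorem}[Broto, Levi and Oliver~\cite{BLO2}]\label{thmBLO}
Let $(X,\theta)$ be a classifying space for $\cF$, and let $Q$ be a finite $p$-group.
\begin{enumerate}[(a)]
\item The nerve of a centric linking system is $p$-good, so $X$ is $p$-complete. The map $\theta^*$ is injective in mod~$p$ cohomology.
\item Every map $BQ\to X$ is homotopic to $\theta B\rho$ for some $\rho:Q\to S$. We have $\theta B\rho\simeq\theta B\rho'$ if and only if $\rho'=\varphi\rho$ for some $\varphi\in\Hom_\cF(\rho(Q),S)$.
\item If $Q\to Q'$ is surjective, then $\Map(BQ',X)\to\Map(BQ,X)$ is an embedding.
\item For centric $P$, the component of $\theta|_{BP}$ in $\Map(BP,X)$ is a $K(Z(P),1)$. The fundamental groups of these components form the functor $\cZ_\cF$.
\end{enumerate}
\end{Theorem}

Part (a) is Proposition~1.12 and Theorem~5.8 of~\cite{BLO2}, and parts (b) and (d) are Theorem~4.4. In (c), injectivity on components follows from (b). Each component can be represented by a homomorphism with fully centralized image. Theorem~6.3 of~\cite{BLO2} then identifies both it and the corresponding component of $\Map(BQ,X)$ with the classifying space of the centralizer of that image.

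\begin{Proposition}\label{tools}
\begin{enumerate}[(a)]
\item Let $\Phi$ be a contravariant functor from $\cO$ to $\Fp$-vector spaces that vanishes outside the isomorphism class of $P$. If some element of order $p$ in $\Out_\cF(P)$ acts trivially on $\Phi(P)$, then $\lim^*_\cO\Phi=0$.
\item Let $u:\cK\to\cK'$ be a functor between finite categories that is bijective on objects and surjective on morphism sets. Suppose that, for each object $c$, the kernel $K(c)$ of $\Aut_\cK(c)\to\Aut_{\cK'}(u(c))$ has order prime to $p$, and that the fibres of $u$ on each set $\Mor_\cK(c,d)$ are the $K(c)$-orbits. Then $|u|$ is a mod~$p$ equivalence.
\end{enumerate}
\end{Proposition}

Part (a) combines \cite[Proposition~3.2]{BLO2} with \cite[Proposition~6.1(ii)]{JMO}, and part (b) is \cite[Lemma~1.3]{BLO1}. The next lemma is the argument of \cite[Proposition~2.2]{BLO2}.

\begin{Lemma}\label{decomp}
Let $\kappa:\cK\to\cO'$ be a functor between finite categories that is the identity on objects. Suppose that for each object $Q$ we have a subgroup $K_Q\leq\Aut_\cK(Q)$ that acts freely on every $\Mor_\cK(P,Q)$, and that $\kappa$ identifies the orbit set with $\Mor_{\cO'}(P,Q)$. Put $B_\cK(Q)=|\kappa\downarrow Q|$. Then there is a natural equivalence $|\cK|\simeq\colim_{\cO'}B_\cK$, and $B_\cK(Q)\simeq BK_Q$.
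\end{Lemma}

\begin{proof}
The functor $B_\cK$ is the left Kan extension along $\kappa$ of the constant point, which gives the first equivalence. In $\kappa\downarrow Q$ the endomorphisms of $(Q,\id)$ form the group $K_Q$, and the morphisms from any object to $(Q,\id)$ form a free transitive $K_Q$-set. The second equivalence therefore follows from Quillen's Theorem~A.
\end{proof}

In particular $|\cL|\simeq\colim_\cO B_\cL$ with $B_\cL(P)\simeq BP$. By (C), the class of $\varphi\in\Hom_\cF(P,Q)$ induces $B\varphi$ up to homotopy.

\section{Quotients of classifying spaces}

In this section $\cF$ is a saturated fusion system on a finite $p$-group $S$, and $T$ is any strongly closed subgroup. We write $\bar\cF=\cF/T$, and $\bar P=PT/T\cong P/(P\cap T)$ for $P\leq S$.

\begin{Theorem}\label{quotient}
Let $(X,\theta)$ be a classifying space for $\cF$. There are a classifying space $(\bar X,\bar\theta)$ for $\bar\cF$ and a commutative square
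\[
\begin{CD}
BS @>{\theta}>> X\\
@VVV @VV{q}V\\
B\bar S @>{\bar\theta}>> \bar X
\end{CD}
\]
with the following property. If $Y$ is a classifying space for any object of $\Fus$, then $q^*:\Map(\bar X,Y)\to\Map(X,Y)$ is an embedding, and $\Map(-,Y)$ takes the square to a cartesian square.
\end{Theorem}

The proof uses a quotient of the linking system and two lemmas about it.

\para\label{defM}
Let $\cL$ be a centric linking system with $X=|\cL|\pc$. Define a category $\cM$ with the same objects as $\cL$ by
\[
\Mor_\cM(P,Q)=(Q\cap T)\backslash\Mor_\cL(P,Q).
\]
Composition is well defined. Indeed, for $f\in\Mor_\cL(Q,R)$ and $t\in Q\cap T$ we have $f\delta_Q(t)=\delta_R(\pi(f)(t))f$, and $\pi(f)(t)\in R\cap T$ because $T$ is strongly closed.

The projection $\cL\to\cO$ factors through $\cM$, and $\bar Q$ acts freely on $\Mor_\cM(P,Q)$ with orbit set $\Mor_\cO(P,Q)$. Lemma~\ref{decomp} gives $|\cM|\simeq\colim_\cO B_\cM$. The map $|\cL|\to|\cM|$ is the colimit of a natural transformation $B_\cL\to B_\cM$ whose value at $P$ is the projection $BP\to B\bar P$.

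Now consider the subgroups $P\geq T$ for which $\bar P$ is centric in $\bar\cF$. This collection is closed under $\cF$-conjugacy and under passage to overgroups. Its members are centric in $\cF$, since $C_S(P)$ maps into $C_{\bar S}(\bar P)\leq\bar P$. Let $\cO_0\subseteq\cO$ and $\cM_0\subseteq\cM$ be the full subcategories on this collection.

\begin{Lemma}\label{restrict}
The inclusion $|\cM_0|\to|\cM|$ is a mod~$p$ equivalence.
\end{Lemma}

\begin{proof}
By Lemma~\ref{decomp}, applied to both categories, the inclusion is the natural map $\colim_{\cO_0}B_\cM\to\colim_\cO B_\cM$. In view of the cohomology spectral sequence of a homotopy colimit, it suffices to show that $\lim^*_\cO\Phi\to\lim^*_{\cO_0}\Phi$ is bijective for each of the functors $\Phi(P)=H^n(\bar P;\Fp)$.

Let $\Phi'$ agree with $\Phi$ outside $\cO_0$ and vanish on $\cO_0$. Any morphism with source in $\cO_0$ has its target in $\cO_0$. Hence $\Phi'$ is a subfunctor of $\Phi$, and the standard cochain complex of $\Phi/\Phi'$ over $\cO$ is that of $\Phi$ over $\cO_0$. So we must prove that $\lim^*_\cO\Phi'=0$.

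Filter $\Phi'$ by the order of the subgroup. The quotients are sums of functors concentrated on a single isomorphism class. By Proposition~\ref{tools}(a), it is enough to find in each class outside $\cO_0$ a subgroup $P$ and an element $g\in N_S(P)\smallsetminus P$ that acts trivially on $\bar P$. For then, as $P$ is centric, $g$ gives a non-trivial $p$-element of $\Out_\cF(P)$ that acts trivially on $\Phi(P)$.

If $T\not\leq P$, then $PN_T(P)=N_{PT}(P)>P$. Any $g\in N_T(P)\smallsetminus P$ will do, because $[g,P]\leq P\cap T$.

If $T\leq P$, then $\bar P$ is not centric in $\bar\cF$. Isomorphisms in $\bar\cF$ lift to isomorphisms between the preimages in $S$, so we may choose $P$ in its class so that $C_{\bar S}(\bar P)\not\leq\bar P$. Take $g\in S\smallsetminus P$ whose image centralizes $\bar P$. It normalizes $P$, since $T\leq P$.
\end{proof}

The next step, the removal of $p'$-automorphisms, is modelled on \cite[Section~1]{BLO1} and \cite[Section~4]{OV}.

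\begin{Lemma}\label{newlink}
There are a centric linking system $\bar\cL$ for $\bar\cF$ and a functor $\cM_0\to\bar\cL$ that induces a mod~$p$ equivalence of nerves under $B\bar S$.
\end{Lemma}

\begin{proof}
Let $P$ and $Q$ be objects of $\cM_0$. Each element of $\Mor_\cM(P,Q)$ induces a homomorphism $\bar P\to\bar Q$. By the definition of $\bar\cF$, this gives a surjection
\begin{equation}\label{eqsurj}
\Mor_\cM(P,Q)\longrightarrow\Hom_{\bar\cF}(\bar P,\bar Q).
\end{equation}
Let $E(P)$ be the kernel of $\Aut_\cM(P)\to\Aut_{\bar\cF}(\bar P)$.

We first show that $E(P)$ acts freely and transitively on each fibre of \eqref{eqsurj}. Suppose that $f,f'\in\Mor_\cL(P,Q)$ induce the same map on $\bar P$. The groups $\pi(f)(P)$ and $\pi(f')(P)$ both contain $T$ and agree modulo $T$, so they are equal. Thus $\pi(f')=\pi(f)\sigma$ with $\sigma\in\Aut_\cF(P)$ trivial on $\bar P$. By (A), $f'=fe$ for some lift $e$ of $\sigma$, which proves transitivity. Next suppose that $fe=\delta_Q(t)f$ with $e\in\Aut_\cL(P)$ and $t\in T$. Write $t=\pi(f)(t')$ with $t'\in T$. Then $fe=f\delta_P(t')$ by (C), so $e=\delta_P(t')$ since $f$ is monic. This proves freeness.

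Now we determine the structure of $E(P)$. By (C) it centralizes the subgroup $\bar P$ of $\Aut_\cM(P)$, and $E(P)\cap\bar P=Z(\bar P)$. So $E(P)/Z(\bar P)$ embeds in the kernel $K$ of $\Out_\cF(P)\to\Out_{\bar\cF}(\bar P)$.

We claim that $K$ is a $p'$-group. Replacing $P$ by a conjugate, we may suppose that $\Out_S(P)$ is a Sylow $p$-subgroup of $\Out_\cF(P)$. Then $K\cap\Out_S(P)$ is a Sylow $p$-subgroup of $K$. If $g\in N_S(P)$ induces an inner automorphism of $\bar P$, then its image lies in $\bar PC_{\bar S}(\bar P)=\bar P$, and so $g\in P$. This proves the claim. It follows that $Z(\bar P)$ is a central Sylow $p$-subgroup of $E(P)$. Hence $E(P)=Z(\bar P)\times E'(P)$, where $E'(P)$ consists of the $p'$-elements.

Define $\bar\cL$ on the centric subgroups of $\bar\cF$ by
\[
\Mor_{\bar\cL}(\bar P,\bar Q)=\Mor_\cM(P,Q)/E'(P).
\]
Given $f\in\Mor_\cM(P,Q)$ and $e\in E(Q)$, the morphisms $ef$ and $f$ lie in the same fibre of \eqref{eqsurj}. So $ef=fe^\sharp$ for a unique $e^\sharp\in E(P)$. By uniqueness $e\mapsto e^\sharp$ is a homomorphism, and it therefore takes $E'(Q)$ into $E'(P)$. Thus composition in $\bar\cL$ is well defined.

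Since $\bar P\cap E'(P)=1$, the group $\bar P$ embeds in $\Aut_{\bar\cL}(\bar P)$. Axiom (A) holds because $E(P)/E'(P)\cong Z(\bar P)$, and axioms (B) and (C) are inherited from $\cL$. Finally, Proposition~\ref{tools}(b) applies to $\cM_0\to\bar\cL$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quotient}]
Put $\bar X=|\cM|\pc$. The inclusion $\bar S\leq\Aut_\cM(S)$ gives $\bar\theta$, and the functor $\cL\to\cM$ gives $q$ and the commutative square. By Lemmas~\ref{restrict} and~\ref{newlink}, $|\cM|$ is $p$-good and $(\bar X,\bar\theta)$ is a classifying space for $\bar\cF$.

Since $Y$ is $p$-complete, Paragraph~\ref{defM} identifies $q^*$ with
\[
\lim_{P\in\cO}\Map(B_\cM(P),Y)\longrightarrow\lim_{P\in\cO}\Map(B_\cL(P),Y).
\]
For each $P$ the map $\Map(B\bar P,Y)\to\Map(BP,Y)$ is an embedding, by Theorem~\ref{thmBLO}(c). So $q^*$ is an embedding, and a map $h:X\to Y$ lies in its image if and only if its restriction to each $B_\cL(P)$ factors through $B_\cM(P)$ up to homotopy. Every object of $\cO$ has a morphism to $S$, so by naturality it is enough to require this for $P=S$.

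Thus $h$ is in the image of the embedding $q^*$ exactly when $h\theta$ is in the image of the embedding $\Map(B\bar S,Y)\to\Map(BS,Y)$. This says that the square of mapping spaces is cartesian.
\end{proof}

\section{Morphisms of classifying spaces}

The map $q$ is not unique in general. We show here that, once the maps from the $p$-groups are made part of the structure, the possible choices form a finite set with no higher homotopy.

\para
Let $\cD$ be the $\infty$-category of triples $x=(\cE,X,\theta)$, where $\cE$ is an object of $\Fus$ on a group $R$ and $\theta:BR\to X$ is a classifying space for $\cE$. Formally, it is a full subcategory of $\Fus\times_\cS\operatorname{Fun}(\Delta^1,\cS)$, where the two functors to $\cS$ are $\cE\mapsto BR$ and evaluation at the source. We say that $x$ lies over $\cE$.

For $y=(\cE',Y,\theta')$ we have $\Map_\cD(x,y)=\coprod_\alpha\Map_\alpha(x,y)$. Here $\alpha$ runs through the morphisms $\cE\to\cE'$, and $\Map_\alpha(x,y)$ is the fibre of
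\[
\theta^*:\Map(X,Y)\longrightarrow\Map(BR,Y)
\]
over $\theta'B\alpha$. If $T$ is strongly closed in $\cE$, we write $q:x\to x/T$ for the morphism of $\cD$ given by Theorem~\ref{quotient}.

The computation in the next lemma is essentially the one in \cite[Section~8]{BLO2}.

\begin{Lemma}\label{endo}
For $x=(\cE,X,\theta)$, the space $\Map_{\id}(x,x)$ is equivalent to a finite set, and all its elements are invertible in $\cD$. The homotopy classes of maps $h:X\to X$ with $h\theta\simeq\theta$ are in bijection with $\lim^1\cZ_\cE$.
\end{Lemma}

\begin{proof}
Let $W\subseteq\Map(X,X)$ be the space of maps $h$ with $h\theta\simeq\theta$. Let $\cL$ be a linking system for $X$. For centric $P$, let $W(P)$ be the component of $\theta|_{BP}$ in $\Map(B_\cL(P),X)$. By Theorem~\ref{thmBLO}(b) these form a subfunctor, and $W\simeq\lim_{\cO(\cE)}W(P)$.

By Theorem~\ref{thmBLO}(d), $W(P)$ is a $K(Z(P),1)$. The limit is non-empty, as it contains the identity. The Bousfield--Kan spectral sequence \cite[XI.7]{BK} therefore shows that $\pi_0W\cong\lim^1\cZ_\cE$, which is finite. It also shows that each component of $W$ is aspherical with fundamental group $\lim^0\cZ_\cE$.

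On fundamental groups, $W\to W(R)$ is the projection $\lim^0\cZ_\cE\to Z(R)$. This is injective, because every object has a morphism to $R$. The fibre $\Map_{\id}(x,x)$ of $W\to W(R)$ is consequently equivalent to a finite set.

Finally, if $h\theta\simeq\theta$, then $h$ induces the identity in mod~$p$ cohomology, by Theorem~\ref{thmBLO}(a). Since $X$ is $p$-complete, $h$ is an equivalence.
\end{proof}

\begin{Proposition}\label{cocart}
Let $\alpha:\cE\to\cE'$ be a surjective morphism in $\Fus$, and let $x$ and $y$ lie over $\cE$ and $\cE'$.
\begin{enumerate}[(a)]
\item The space $\Map_\alpha(x,y)$ is equivalent to a non-empty finite set. If $\alpha$ is the identity, its elements are invertible.
\item For any $f\in\Map_\alpha(x,y)$, any morphism $\beta:\cE'\to\cE''$ in $\Fus$ and any $z$ over $\cE''$, composition with $f$ is an equivalence $\Map_\beta(y,z)\to\Map_{\beta\alpha}(x,z)$.
\end{enumerate}
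\end{Proposition}

\begin{proof}
Identify $\cE'$ with $\cE/T$, where $T=\Ker\alpha$. Taking fibres in the cartesian square of Theorem~\ref{quotient} proves (b) for $q:x\to x/T$. In particular $\Map_\alpha(x,y)\simeq\Map_{\id}(x/T,y)$.

By Theorem~\ref{thmCh}, any two objects over $\cE'$ are isomorphic over the identity. So Lemma~\ref{endo} gives (a). It also shows that every $f\in\Map_\alpha(x,y)$ is the composite of $q$ with an isomorphism, which gives (b) in general.
\end{proof}

\begin{Corollary}\label{surj}
Let $\alpha:\cE\to\cE'$ be a surjective morphism in $\Fus$, and let $(X,\theta)$ and $(Y,\theta')$ be classifying spaces for $\cE$ and $\cE'$. Then there is a map $h:X\to Y$ with $h\theta\simeq\theta'B\alpha$. The homotopy classes of such maps are in bijection with $\lim^1\cZ_{\cE'}$, so for odd $p$ there is only one.
\end{Corollary}

\begin{proof}
We may take $Y=\bar X$. By Theorems~\ref{quotient} and~\ref{thmBLO}(c), $q^*$ identifies the space of self-maps $h'$ of $Y$ satisfying $h'\theta'\simeq\theta'$ with the space of the maps $h$. Now use Lemma~\ref{endo} and Theorem~\ref{thmCh}.
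\end{proof}

For odd $p$, classifying spaces thus form a functor from saturated fusion systems and surjective morphisms to the homotopy category.

\section{Classifying spaces of pro-saturated fusion systems}

In this section $\cF$ is a pro-saturated fusion system on a pro-$p$ group $S$.

\begin{Definition}
A \emph{classifying system} for $\cF$ is a functor $y:I^{\op}\to\cD$, where $I$ is a directed set, together with an isomorphism between $\cF$ and the limit of the underlying fusion systems.

If $y_i=(\cF_i,Y_i,\theta_i)$ and $\cF_i$ is a system on $S_i$, then the pro-space $(BS_i)$ is canonically equivalent to $BS$. So we obtain a map of pro-spaces $\theta:BS\to Y=(Y_i)$, which we call a \emph{classifying pro-space} for $\cF$.
\end{Definition}

The transition morphisms are not required to be surjective.

\begin{Example}\label{groupex}
Let $S$ be a Sylow pro-$p$ subgroup of a profinite group $G$. Since completion is a functor, the triples formed by $\cF_{SN/N}(G/N)$, the space $B(G/N)\pc$ and the natural map from $B(SN/N)$ define a functor to $\cD$. By Theorem~\ref{thmSS}(d), $BS\to BG\pc$ is a classifying pro-space for $\cF_S(G)$.
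\end{Example}

\para\label{defC}
Regard $\cT$ as a category, with an arrow $T\to U$ when $T\leq U$. By Theorem~\ref{thmSS}(a) we have a functor $\cT\to\Fus$, $T\mapsto\cF/T$, and it takes arrows to surjective morphisms. Let $\cC=\cT\times_{\Fus}\cD$.

By Proposition~\ref{cocart}(a), all mapping spaces of $\cC$ are homotopy discrete. So $\cC$ is equivalent to its homotopy category \cite[Proposition~2.3.4.18]{HTT}. We may therefore construct diagrams in $\cC$, and natural isomorphisms between them, as in an ordinary category. By Theorem~\ref{thmCh} there is an object over each $T\in\cT$. Proposition~\ref{cocart} gives the following for objects $x$, $y$ and $z$ over $T\leq U\leq V$ respectively.
\begin{enumerate}[(i)]
\item The set $\Hom_\cC(x,y)$ is finite and non-empty. If $T=U$ it consists of isomorphisms.
\item Composition with any $f:x\to y$ is a bijection $\Hom_\cC(y,z)\to\Hom_\cC(x,z)$.
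\end{enumerate}

\begin{Theorem}\label{exist}
The projection $\cC\to\cT$ has a section. Hence every pro-saturated fusion system has a classifying pro-space.
\end{Theorem}

\begin{proof}
Choose an object $x_T$ over each $T\in\cT$, and form the compact space
\[
\Omega=\prod_{T\leq U}\Hom_\cC(x_T,x_U),
\]
a product of non-empty finite sets. We seek a point $(q_{T,U})$ of $\Omega$ such that
\begin{equation}\label{cocycle}
q_{U,V}\,q_{T,U}=q_{T,V}\qquad\text{whenever }T\leq U\leq V.
\end{equation}
Each of these conditions is closed, so it suffices to satisfy those in which $T$, $U$ and $V$ belong to a given finite set $J\subseteq\cT$.

Let $T_0$ be the intersection of the members of $J$, and choose a morphism $r_T:x_{T_0}\to x_T$ for each $T\in J$. For $T\leq U$ in $J$, property (ii) gives a unique $q_{T,U}$ with $q_{T,U}r_T=r_U$. Both sides of \eqref{cocycle} give $r_V$ when composed with $r_T$, so they are equal, again by (ii). The remaining coordinates can be chosen arbitrarily.

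Thus \eqref{cocycle} has a solution. Each $q_{T,T}$ is an invertible idempotent, hence the identity. So we have a section, and it is a classifying system by Theorem~\ref{thmSS}(a).
\end{proof}

Fix such a section $x$, and write $\theta:BS\to B\cF=(X_T)_{T\in\cT}$ for the resulting classifying pro-space.

\begin{Theorem}\label{unique}
Every classifying pro-space for $\cF$ is equivalent to $B\cF$ under $BS$.
\end{Theorem}

We first treat systems that take values in $\cC$, and then reduce to that case.

\begin{Lemma}\label{compare}
Let $z:J^{\op}\to\cC$ be a functor, where $J$ is a directed set, and let $z_j$ lie over $T_j$. Then $z$ is naturally isomorphic to $j\mapsto x_{T_j}$.
\end{Lemma}

\begin{proof}
The set $A_j=\Hom_\cC(z_j,x_{T_j})$ is finite and non-empty, and it consists of isomorphisms. For $k\geq j$ write $s_{k,j}:z_k\to z_j$ for the transition morphism. Given $a_k\in A_k$, property (ii) provides a unique $a_j\in A_j$ with $a_js_{k,j}=q_{T_k,T_j}a_k$. By uniqueness these maps $A_k\to A_j$ form an inverse system. Its limit is non-empty, and an element of the limit is a natural isomorphism.
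\end{proof}

\begin{Lemma}\label{replace}
Let $y:I^{\op}\to\cD$ be a classifying system for $\cF$. There is a functor $z:J^{\op}\to\cC$, lying over a cofinal family in $\cT$, whose pro-space is equivalent to that of $y$ under $BS$.
\end{Lemma}

\begin{proof}
We begin by making the formation of quotients functorial. Let $\cA$ be the $\infty$-category of pairs $(w,K)$, where $w\in\cD$ and $K$ is a strongly closed subgroup of the fusion system of $w$. A morphism $(w,K)\to(w',K')$ is a morphism $w\to w'$ whose underlying homomorphism takes $K$ into $K'$. The pairs $(w,1)$ form a full subcategory equivalent to $\cD$.

By Proposition~\ref{cocart}(b), the morphism $(w,K)\to(w/K,1)$ induces an equivalence on spaces of maps into any $(w',1)$. Hence $(w,K)\mapsto w/K$ extends to a functor, left adjoint to the inclusion of $\cD$ \cite[Proposition~5.2.7.8]{HTT}.

Write $y_i=(\cF_i,Y_i,\theta_i)$. Let $J$ be the set of pairs $(j,i)$ with $j\geq i$ such that $\cF_j$ and $\cF$ have the same image in $\cF_i$, with the product order. By Theorem~\ref{thmSS}(b) every $i$ occurs in such a pair. If $(j,i)\in J$ and $k\geq j$, then $(k,i)\in J$. So $J$ is directed, and both of its projections to $I$ are cofinal.

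Put $K_{j,i}=\Ker f_{i,j}$. Then $(j,i)\mapsto(y_j,K_{j,i})$ is a functor $J^{\op}\to\cA$. Applying the left adjoint, we obtain a functor $z_{j,i}=y_j/K_{j,i}$ and a natural transformation $y_j\to z_{j,i}$. The fusion system of $z_{j,i}$ is $\cF_j/K_{j,i}\cong\cF/N_i$. So $z$ takes values in $\cC$ and lies over the cofinal family $(N_i)$. On the limits of the $p$-groups, the natural transformation induces the identity of $S$.

It remains to show that the resulting map of pro-spaces $(Y_j)\to(Z_{j,i})$ is an equivalence. Both sides are pro-objects in the full subcategory of $\cS$ formed by the classifying spaces of objects of $\Fus$. By the Yoneda lemma it is enough to show, for each such space $W$, that
\[
\colim_J\Map(Z_{j,i},W)\longrightarrow\colim_J\Map(Y_j,W)
\]
is an equivalence. It is an embedding, by Theorem~\ref{quotient}.

A component of the target is represented by a map $h:Y_i\to W$ for some $i$. Choose $j$ with $(j,i)\in J$. The restriction of the composite $Y_j\to Y_i\to W$ to $BS_j$ is $h\theta_iBf_{i,j}$, which factors through $B(S_j/K_{j,i})$. By Theorem~\ref{quotient} the composite factors through $Z_{j,i}$. So the embedding is onto every component.
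\end{proof}

\begin{proof}[Proof of Theorem~\ref{unique}]
By Lemma~\ref{replace} we may assume that the classifying system takes values in $\cC$ and lies over a cofinal family in $\cT$. By Lemma~\ref{compare} it is then isomorphic to a cofinal reindexing of $x$.
\end{proof}

\section{The Martino--Priddy theorem}

To recover $\cF$ from $B\cF$ we only need its pro-homotopy type. The argument follows the finite one in \cite[Section~7]{BLO2}.

\begin{Proposition}\label{rep}
Let $\cF$ be a pro-saturated fusion system on $S$, and let $P$ be a pro-$p$ group. Every element of $[BP,B\cF]$ has the form $\theta B\rho$ for a continuous homomorphism $\rho:P\to S$. We have $\theta B\rho=\theta B\rho'$ in $[BP,B\cF]$ if and only if $\rho'=\varphi\rho$ for some $\varphi\in\Hom_\cF(\rho(P),S)$.
\end{Proposition}

\begin{proof}
By Theorem~\ref{thmBLO}(b), $\colim_U[B(P/U),X_T]$ is the set of continuous homomorphisms $P\to S/T$ modulo composition with morphisms of $\cF/T$. Each equivalence class is finite. An element of $[BP,B\cF]$ is therefore a family of non-empty finite sets $c_T$ of homomorphisms, such that projection takes $c_T$ into $c_{T'}$ for $T\leq T'$. Any element of $\varprojlim c_T$ gives the required $\rho$.

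Let $\rho_T$ and $\rho'_T$ denote reductions modulo $T$. The equation $\theta B\rho=\theta B\rho'$ means that for each $T$ there is a morphism $\varphi_T:\rho_T(P)\to S/T$ in $\cF/T$ with $\rho'_T=\varphi_T\rho_T$. This equation determines $\varphi_T$, so the $\varphi_T$ are compatible. By Theorem~\ref{thmSS}(a), such a family is the same thing as a morphism $\varphi$ of $\cF$ with $\rho'=\varphi\rho$.
\end{proof}

\begin{Theorem}\label{classify}
For pro-saturated fusion systems $\cF$ on $S$ and $\cF'$ on $S'$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\cF\cong\cF'$;
\item the pro-spaces $B\cF$ and $B\cF'$ are equivalent;
\item $B\cF$ and $B\cF'$ have the same pro-homotopy type.
\end{enumerate}
Moreover, for each isomorphism $\alpha:\cF\to\cF'$ there is an equivalence $e:B\cF\to B\cF'$ with $e\theta\simeq\theta'B\alpha$.
\end{Theorem}

\begin{proof}
An isomorphism $\alpha$ turns a classifying system for $\cF'$ into one for $\cF$. So Theorem~\ref{unique} proves the last assertion, and shows that (a) implies (b). Clearly (b) implies (c).

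Let $e:B\cF\to B\cF'$ be an isomorphism of pro-homotopy types. By Proposition~\ref{rep} there are homomorphisms $\alpha:S\to S'$ and $\beta:S'\to S$ with $e\theta=\theta'B\alpha$ and $e^{-1}\theta'=\theta B\beta$. Then $\theta B(\beta\alpha)=\theta$, so $\beta\alpha\in\Hom_\cF(S,S)$. By Theorem~\ref{thmSS}(c) it is an automorphism. The same holds for $\alpha\beta$, so $\alpha$ is an isomorphism of pro-$p$ groups.

Let $P\leq S$ be closed and let $\varphi:P\to S$ be a continuous homomorphism. By Proposition~\ref{rep}, $\varphi$ belongs to $\cF$ if and only if $\theta B\varphi=\theta|_{BP}$. Composing with $e$ turns this condition into $\theta'B(\alpha\varphi)=\theta'B(\alpha|_P)$, which says that $\alpha\varphi\alpha^{-1}$ belongs to $\cF'$. Thus $\alpha$ is an isomorphism $\cF\to\cF'$.
\end{proof}

\begin{Theorem}\label{MPprof}
Let $G$ and $H$ be profinite groups with Sylow pro-$p$ subgroups $S$ and $S'$. Then $\cF_S(G)\cong\cF_{S'}(H)$ if and only if the pro-spaces $BG\pc$ and $BH\pc$ are equivalent. Every isomorphism of the fusion systems is induced by such an equivalence.
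\end{Theorem}

\begin{proof}
By Example~\ref{groupex} and Theorem~\ref{unique}, $BG\pc$ is equivalent to $B\cF_S(G)$ under $BS$, and similarly for $H$. Apply Theorem~\ref{classify}.
\end{proof}

At odd primes we can also determine the automorphisms. Write $\Aut(\cF)$ for the group of automorphisms of $S$ that preserve $\cF$.

\begin{Corollary}
If $p$ is odd and $\cF$ is pro-saturated, then the automorphism group of the pro-homotopy type of $B\cF$ is $\Aut(\cF)/\Aut_\cF(S)$. This applies in particular to $BG\pc$, for any profinite group $G$.
\end{Corollary}

\begin{proof}
The proof of Theorem~\ref{classify} assigns to an automorphism $e$ an element $\alpha\in\Aut(\cF)$ with $e\theta=\theta B\alpha$. By Proposition~\ref{rep} it is unique modulo $\Aut_\cF(S)$. This defines a homomorphism, which is surjective by Theorem~\ref{classify}.

Suppose that $e\theta=\theta$. For $T\in\cT$, represent the $T$-component of $e$ by a map $h:X_U\to X_T$ with $U\leq T$. After shrinking $U$, we may assume that $h$ agrees up to homotopy on $B(S/U)$ with the transition map $X_U\to X_T$. By Corollary~\ref{surj} the two maps are homotopic. Hence $e$ is the identity.
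\end{proof}

\section{The $p$-profinite homotopy type}

A profinite group $G$ also has a $p$-profinite homotopy type in the sense of Morel~\cite{Mor}. It is obtained from $BG$ by inverting the maps that induce isomorphisms in continuous mod~$p$ cohomology. One implication of Theorem~\ref{MPprof} passes to this invariant.

\begin{Corollary}
Profinite groups with isomorphic $p$-fusion systems have the same $p$-profinite homotopy type.
\end{Corollary}

\begin{proof}
The $p$-profinite homotopy type of $BG$ is determined by the functor $K\mapsto\colim_N\Map(B(G/N),K)$ on spaces $K$ with finitely many components and finitely many non-trivial homotopy groups, all of them finite $p$-groups. Such spaces are $p$-complete, and each $B(G/N)$ is $p$-good. So this functor is $\Map(BG\pc,-)$, and Theorem~\ref{MPprof} applies.
\end{proof}

The converse fails at every prime.

\begin{Example}
Let $\ell\neq p$ be a prime, and let $S$ be the pro-$p$ group with generators $a_1,\dots,a_\ell$ and the single relation $a_1\cdots a_\ell=1$. It is free of rank $\ell-1$. Let a cyclic group $C$ of order $\ell$ permute the generators cyclically, and put $G_\ell=S\rtimes C$.

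The module $H^1(S;\Fp)$ consists of the vectors in $\Fp^{\,\ell}$ with coordinate sum zero. It has no non-zero $C$-fixed points, because $\ell\neq p$. Also $H^n(S;\Fp)=0$ for $n\geq2$. Hence $H^n(G_\ell;\Fp)=H^n(S;\Fp)^C=0$ for all $n>0$.

Every $G_\ell$ therefore has the $p$-profinite homotopy type of a point. On the other hand, the Sylow pro-$p$ subgroups of these groups are non-trivial and pairwise non-isomorphic. By Theorem~\ref{MPprof}, the pro-spaces $(BG_\ell)\pc$ are pairwise inequivalent, and none of them is equivalent to a point.
\end{Example}

\end{document}
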